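\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\R}{\mathbb{R}}
\title{One Facet-Ridge Graph for All One-Ended 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a single 4-regular graph $G$ such that every connected, open 3-manifold with one end has $2^{\aleph_0}$ pairwise non-isomorphic triangulations with facet-ridge graph $G$. In particular, the analogue of Kalai's sphere reconstruction conjecture fails for $\R^3$, although it holds for $\R^2$.

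In the other direction, we prove that a triangulated 3-manifold is determined by its facet-ridge graph if each of its triangles has an edge of degree at most five. For $d\geq4$, we prove the same for every homology $(d-1)$-manifold with at most $d+4$ vertices. Kalai's conjecture itself remains open.
\end{abstract}

\section{Introduction}
The \emph{facet-ridge graph} of a triangulated manifold has a node for each facet, and two nodes are adjacent when their facets share a ridge. It records which simplices are glued together, but not how they are glued. This paper asks how much is lost.

For the 2-sphere, nothing is lost, by Whitney's theorem of 1932 \cite{whitney}. Imrich extended that theorem to infinite graphs \cite{imrich}, so triangulations of the plane are also determined by their facet-ridge graphs. In 1987, Blind and Mani proved the corresponding statement for simplicial polytopes of every dimension \cite{blind}, and Kalai soon found a short proof \cite{kalai}. Blind and Mani asked whether convexity is needed, and Kalai later conjectured that it is not (see \cite{ceballos}).

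\begin{problem}[Blind--Mani, Kalai]\label{kalai-problem}
Is every simplicial sphere determined by its facet-ridge graph?
\end{problem}

Ceballos and Doolittle answered yes within the class of spherical subword complexes of finite type \cite{ceballos}, and Yang did so within the class of shellable spheres \cite{yang}. One rank lower, neither convexity nor shellability matters. Hinman proved that a homology $(d-1)$-manifold is determined by the incidences between its $k$- and $(k-1)$-faces whenever $\lceil d/2\rceil\leq k\leq d-2$ \cite{hinman}. The facet-ridge graph is the missing case $k=d-1$.

Ceballos and Doolittle also found non-isomorphic triangulations of the torus, and of the projective plane, with the same graph. These do not yield manifolds of higher dimension, since their suspensions are singular. To our knowledge, no example has been given in dimension three or higher, for any manifold without boundary. This suggests a second question.

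\begin{problem}\label{manifold-problem}
Is every triangulation of $\R^3$ determined by its facet-ridge graph? Does the facet-ridge graph of a 3-manifold at least determine its topology?
\end{problem}

We answer both parts of Problem \ref{manifold-problem} in the negative. One graph $G$ is the facet-ridge graph of $2^{\aleph_0}$ non-isomorphic triangulations of \emph{every} connected, open 3-manifold with one end (Theorem \ref{main}). The same graph thus serves for $\R^3$, for the Whitehead manifold, for all knot complements, and for all once-punctured closed 3-manifolds, orientable or not. The hypothesis on ends is necessary, because a triangulated manifold has as many ends as its graph.

Our triangulations are infinite, and we do not settle Problem \ref{kalai-problem}. We do show that it cannot be settled by a rule that recognizes an edge from a bounded neighborhood (Corollary \ref{local}). We also prove two positive cases without assuming shellability (Theorems \ref{short-edges} and \ref{few-vertices}). In both, only one of the two manifolds being compared has to satisfy the hypothesis.

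Our basic tool is a way of regluing the tetrahedra of a cone so that the cone point disappears and the side triangles move far apart. Its shape comes from Haase and Ziegler's counterexample to Perles' conjecture \cite{haase}, in which tetrahedra with one free triangle each are arranged around a branched 2-dimensional core. Doolittle found such a counterexample with a planar facet-ridge graph \cite{doolittle}. Those examples imitate a single vertex star. Here we must complete many triangulations at once, at all of their vertices, while controlling the topology of each.

Section \ref{s:prelim} collects definitions and gluing lemmas. Section \ref{s:cone} constructs the reglued cone, and Section \ref{s:grow} uses it to attach handles to one complex of a family. We solve Problem \ref{manifold-problem} in Section \ref{s:main}. Section \ref{s:positive} contains the positive results.

\section{Preliminaries}\label{s:prelim}

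\subsection{Triangulations}
A \emph{triangulation} of a manifold is a locally finite simplicial complex homeomorphic to it. A manifold is \emph{open} if it is noncompact and has no boundary. The \emph{degree} of a face is the number of facets containing it, and \emph{distance} in a complex is measured in its vertex-edge graph. Following \cite{hinman}, we write $\mathscr F_2^3(X)$ for the poset of triangles and tetrahedra of $X$. This poset determines the facet-ridge graph of a 3-dimensional complex.

Every 3-manifold has a PL structure \cite{moise}, and all maps below are PL. We use three standard facts \cite{rourke}.
\begin{enumerate}[label=(PL\arabic*),leftmargin=*]
\item A compact 3-manifold that collapses to a subcomplex of its interior is a regular neighborhood of that subcomplex. An orientable regular neighborhood of a connected graph is a handlebody.
\item Attaching a ball to a 3-manifold along a boundary disc gives a homeomorphic manifold. The homeomorphism can be taken to be the identity outside any neighborhood of the disc and the ball.
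\item A compact, connected, 3-dimensional cobordism between nonempty surfaces can be built from a collar on one end by attaching 1-handles and 2-handles.
\end{enumerate}

\subsection{Admissible complexes}
Our intermediate complexes will be manifolds with boundary, except that they may be pinched at vertices.

\begin{definition}
A finite, connected, pure 3-dimensional simplicial complex is \emph{admissible} if each vertex link is a 2-sphere with zero or more holes. A \emph{boundary triangle} is a triangle of degree one. An \emph{interior edge} is an edge whose link is a cycle.
\end{definition}

\begin{definition}
A set of boundary triangles is \emph{remote} if any two are at distance at least three, and each of their vertices has a disc as its link.
\end{definition}

\begin{lemma}\label{glue}
Let $Z,Z'$ be disjoint admissible complexes. Let $s_1,\ldots,s_k$ be distinct boundary triangles of $Z$, and let $t_1,\ldots,t_k$ be remote in $Z'$. Form $Z''$ by identifying each $t_i$ with $s_i$, using any bijection of their vertices.
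\begin{enumerate}[label=(\alph*)]
\item $Z''$ is admissible, and no other triangles are identified. It contains $Z$, as well as every subcomplex of $Z'$ that avoids the $t_i$.
\item The interior edges of $Z''$ are those of $Z$ and $Z'$, with the same degrees.
\item Suppose $\mathscr S$ is remote in $Z$ and $\mathscr T\supseteq\{t_1,\ldots,t_k\}$ is remote in $Z'$. Then the unglued triangles of $\mathscr S\cup\mathscr T$ are remote in $Z''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex of $Z'$ \emph{glued} if it lies in some $t_i$. The glued vertices in any closed vertex star of $Z'$ belong to a single $t_i$. Hence each such star maps injectively to $Z''$, and a face of $Z'$ with only glued vertices is a face of some $t_i$. It follows that $Z''$ is simplicial and that the only faces identified are faces of the $s_i$ and $t_i$.

The link of an unglued vertex of $Z'$ does not change. The link of a vertex of $Z$ gains discs, each attached along one boundary edge, so its topology does not change. The link of an edge of $s_i$ is a path that gains paths at its ends, so it remains a path. This proves (a) and (b).

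If two vertices of $Z$ are joined by a path of length two through an unglued vertex of $Z'$, they lie in the same $s_i$ and were already adjacent. A path of length at most two that starts in an unglued triangle of $\mathscr T$ never reaches a glued vertex. This proves (c).
\end{proof}

\begin{lemma}\label{tubes}
In Lemma \ref{glue}, suppose $Z$ and $Z'$ are disjointly embedded in the interior of a 3-manifold $N$, and their union has connected complement. Then, for suitable bijections, $Z''$ embeds in the interior of $N$ with connected complement. The new embedding agrees with the old ones outside an arbitrarily small neighborhood of $t_1\cup\cdots\cup t_k$ in $Z'$.
\end{lemma}

\begin{proof}
Join the free side of each $s_i$ to the free side of $t_i$ by disjoint arcs in the complement. Thicken the arcs to triangular prisms with ends $s_i$ and $t_i$, disjoint except where the $s_i$ meet. The complement stays connected. Near $t_i$, the complex $Z'$ is a manifold with boundary, so we may stretch it over the prism until $t_i$ lands on $s_i$.
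\end{proof}

\begin{definition}\label{capdef}
Let $y$ be a vertex of an admissible complex $X$. Let $P$ be a boundary circle of $\Lk(y,X)$, or a path with distinct ends in such a circle. Let $D$ be a triangulated disc whose boundary is an induced subcomplex. In the first case, identify $P$ with $\partial D$. In the second, identify $P$ with a path in $\partial D$ that omits exactly three edges. All other vertices of $D$ are new. We say that $X\cup(y*D)$ is obtained by \emph{capping} $y$ along $P$.
\end{definition}

\begin{lemma}\label{cap}
A capping of $X$ is admissible and collapses to $X$. Any embedding of $X$ in the interior of a 3-manifold extends over it. If we successively cap every boundary circle in the link of every vertex of $X$, we obtain a manifold containing $X$ in its interior.
\end{lemma}

\begin{proof}
The ball $y*D$ meets $X$ in the disc $y*P$, which is induced in $y*D$ and to which $y*D$ collapses. The link of $y$ loses a hole or keeps its topology. The link of a vertex of $P$ gains a disc along a boundary arc, and new vertices have discs as links. This proves the first and last statements.

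If $X$ is embedded, then $y*P$ has a free side. This holds even at $y$, because each boundary circle of a connected subsurface of $S^2$ bounds a complementary disc. Embed $y*D$ as a thin ball on that side.
\end{proof}

Since a capping collapses to $X$, it does not disconnect the complement of $X$.

\section{Two ways to glue the same tetrahedra}\label{s:cone}
In this section, we construct a cone $V$ over a disc and a second complex $U$ with $\mathscr F_2^3(U)\cong\mathscr F_2^3(V)$. The side triangles of $V$ all share a vertex, but the corresponding triangles of $U$ will be remote.

Fix $m\geq3$, $h\geq2$ and an even number $q\geq6$, and put $L=3qm$. Draw a plane graph $H$ in a disc as follows.
\begin{itemize}
\item The boundary of the disc is a cycle $c_1,\ldots,c_m$.
\item Inside it is a cylindrical grid with vertices $v_{j,k}$, for $j\in\mathbb Z_L$ and $1\leq k\leq h$. Its edges are $v_{j,k}v_{j+1,k}$ and $v_{j,k}v_{j,k+1}$. A central vertex $o$ is joined to every $v_{j,h}$. We call $o$ and the $v_{j,k}$ the \emph{inner vertices}.
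\item A \emph{spoke} joins $c_i$ to $v_{j,1}$ whenever $3q(i-1)<j\leq3qi$. This spoke is \emph{special} if $j\equiv2\pmod3$.
\end{itemize}
An edge of $H$ is \emph{ordinary} if it is neither a boundary edge nor a special spoke. Subdivide each ordinary edge at a midpoint, and call the edges of the subdivided graph \emph{segments}. In each region $f$ of $H$, add a vertex $p_f$ joined to every vertex around $f$. The result is a triangulated disc $\Delta$ with induced boundary. Set
\[
V:=y*\Delta .
\]
In $\Delta$, the vertex $o$ lies in $2L$ triangles and each $c_i$ lies in $6q+2$ triangles. Every other vertex lies in at most eight.

To define $U$, we label the regions. The special spokes at $c_i$ divide the regions at $c_i$ into $q+1$ consecutive \emph{runs}, to which we assign new symbols $s_{i,0},\ldots,s_{i,q}$. If a region $f$ borders a special spoke, its label $[f]$ is the symbol of the run on the \emph{other} side of that spoke. Every other region receives a new symbol of its own as its label.

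Explicitly, drop the index $i$ and list the regions at $c_i$ in order as $g_0,\ldots,g_{3q}$. The run with symbol $s_k$ consists of $g_{3k-1},g_{3k},g_{3k+1}$, where terms out of range are omitted. Their labels are
\[
[g_{3k-1}]=s_{k-1},\qquad [g_{3k}]=u_k,\qquad [g_{3k+1}]=s_{k+1},
\]
where $u_k$ is the new symbol of $g_{3k}$. The only regions with equal labels are the pairs $g_{3k-2},g_{3k+2}$.

For each vertex $a$ of $\Delta$ on the boundary of a region $f$, define
\[
\lambda_f(a):=\begin{cases}
a,& a\text{ is an inner vertex},\\
[f'],& a\text{ is the midpoint of an edge between $f$ and $f'$},\\
s_{i,k},& a=c_i,\text{ and $f$ lies in the run with symbol }s_{i,k}.
\end{cases}
\]
Let $U$ be the complex having a tetrahedron $\{[f],p_f,\lambda_f(a),\lambda_f(b)\}$ for each tetrahedron $\{y,p_f,a,b\}$ of $V$.

\begin{claim}\label{same}
This correspondence induces an isomorphism $\mathscr F_2^3(U)\cong\mathscr F_2^3(V)$.
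\end{claim}

\begin{proof}
For a fixed region $f$, the symbols $[f]$, $p_f$ and $\lambda_f(a)$ are all distinct. Indeed, regions with equal labels are not adjacent and have no common neighbor, and no region in the run of $s_k$ has label $s_k$. So the tetrahedra containing $p_f$ form a ball $B_f$ around the edge $\{[f],p_f\}$, just as they do around $\{y,p_f\}$ in $V$.

The remaining triangles are the sets $\{[f],\lambda_f(a),\lambda_f(b)\}$, where $ab$ is a segment of $f$. They are of three kinds.
\begin{enumerate}[label=(\roman*)]
\item A segment with an inner vertex $r$, lying between regions $f$ and $f'$, gives $\{r,[f],[f']\}$ from both sides. This includes the special spokes, where $\lambda_f(c_i)=[f']$.
\item The outer half of an ordinary spoke in the run of $s_k$ gives the same triangle from both sides, namely $\{s_{k-1},s_k,u_k\}$ or $\{s_{k+1},s_k,u_k\}$.
\item The boundary edge $c_ic_{i+1}$, lying in a region $f$, gives $t_i:=\{[f],s_{i,q},s_{i+1,0}\}$.
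\end{enumerate}
The regions around an inner vertex have distinct labels, so different segments give different triangles.
\end{proof}

We call the complex $C$ generated by the triangles (i)--(iii) the \emph{core} of $U$. The triangle $t_i$ corresponds to the side triangle $\{y,c_i,c_{i+1}\}$ of $V$.

\begin{claim}\label{links}
$U$ is orientable and admissible. The inner vertices have annuli as links, and all other vertices have discs.
\end{claim}

\begin{proof}
Every inner vertex has even degree in $H$, so the regions can be properly colored black and white. The two ways of labeling a triangle $\{y,a,b\}$ over a non-boundary segment differ by a transposition. We therefore orient $U$ by keeping the orientation of $V$ over black regions and reversing it over white ones.

The link of $p_f$ is a cone over a cycle. If an inner vertex is surrounded by regions $f_1,\ldots,f_\ell$ in cyclic order, its link consists of the triangles $\{p_{f_j},[f_j],[f_{j\pm1}]\}$. These form a closed strip, which is orientable and hence an annulus.

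For each region $f$, form a disc $D_f$ as follows. Begin with the cone from $p_f$ over the cycle $\lambda_f(\partial f)$. For each ordinary edge $ab$ between $f$ and another region $f'$, add the triangles
\[
\{p_{f'},[f'],\lambda_f(a)\},\qquad\{p_{f'},[f'],\lambda_f(b)\}.
\]
These pairs are attached along edge-disjoint boundary paths, so $D_f$ is indeed a disc. If $f$ has a symbol of its own, then $D_f$ is the link of $[f]$.

Finally, consider $s_k$ with $0<k<q$. Its link contains the disjoint discs $D_{g_{3k-2}}$ and $D_{g_{3k+2}}$. The rest of the link is a strip of six triangles, two from each region in the run of $s_k$. This strip meets each disc in exactly one boundary edge, the one coming from the special spoke. The union is a disc. For $k=0$ or $k=q$, there is one disc and a strip of four triangles, and the union is again a disc.
\end{proof}

\begin{claim}\label{collapse}
$U$ collapses to a graph, and every edge of $U$ has degree at most eight.
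\end{claim}

\begin{proof}
Each $B_f$ is a cone with apex $p_f$ over a disc in $C$, so $U$ collapses to $C$. From (i)--(iii), the edges of $C$ lie in the following numbers of triangles of $C$.
\begin{center}
\begin{tabular}{lc}
$\{r,[f]\}$, for an inner vertex $r$ of $f$ & 2\\
$\{[f],[f']\}$, for regions sharing an ordinary edge & 2\\
$\{s_k,u_k\}$ & 2\\
$\{s_{k-1},s_k\}$ & 3\\
$\{s_{i,q},s_{i+1,0}\}$ & 1
\end{tabular}
\end{center}
The first two rows connect all triangles of kinds (i) and (ii), since the inner vertices induce a connected subgraph of $H$. The third row connects each $t_i$ to these. Choose a spanning tree for these adjacencies, rooted at $t_1$. Collapse $t_1$ through its free edge, and then collapse each triangle through the edge it shares with its parent. Only a graph remains.

An edge containing $p_f$ lies only in $B_f$, which has at most eight tetrahedra. Any other edge lies in at most three triangles of $C$, and so in at most six tetrahedra.
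\end{proof}

\begin{claim}\label{remote}
The triangles $t_1,\ldots,t_m$ are remote in $U$.
\end{claim}

\begin{proof}
We assign a position in $\mathbb Z_L$ to each region and to each vertex of $U$ other than $o$. A region between the $j$th and $(j+1)$st radial lines has position $j$. So do its vertex $p_f$ and, if it has one, its own symbol. The vertex $v_{j,k}$ has position $j$, and $s_{i,k}$ has position $3q(i-1)+3k$.

Every vertex of $B_f$ other than $o$ is within 3 of the position of $f$. An edge avoiding $o$ therefore changes position by at most 6. All vertices of $t_i$ have position $3qi$, and none is adjacent to $o$. Since $3q>12$, no path of length at most two joins different $t_i$. The condition on links follows from Claim \ref{links}.
\end{proof}

Cap all the holes of $U$ as in Lemma \ref{cap}. The result is an orientable manifold that collapses to a graph in its interior, so it is a handlebody by (PL1). Hence $U$ embeds in $\R^3$, and its complement is connected by Alexander duality. We have proved the following.

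\begin{lemma}\label{cone}
The complex $U$ is admissible, has all edge degrees at most eight, and embeds in $\R^3$ with connected complement. There is an isomorphism $\mathscr F_2^3(V)\to\mathscr F_2^3(U)$ taking the triangles $\{y,c_i,c_{i+1}\}$ to a remote set.
\end{lemma}

\section{Growing one complex of a family}\label{s:grow}
We now show how to grow one complex into a prescribed manifold while several others keep the same facet-ridge graph.

\begin{definition}
A \emph{family} is a finite list of admissible complexes whose posets $\mathscr F_2^3$ are identified with one another. Each member is embedded, with connected complement, in the interior of a compact 3-manifold with boundary, called its \emph{host}.

An \emph{enlargement} replaces each member by a complex containing it, extending the identifications and the embeddings. It is \emph{$b$-clean} if every edge that becomes an interior edge has degree at most 8 or greater than $b$.
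\end{definition}

Choose one member $X$ to be \emph{active}, and call the others \emph{passive}. We use two moves.
\begin{itemize}
\item \emph{Filling.} Cap a vertex $y$ of $X$ along $P$, using the disc $\Delta$ of Section \ref{s:cone}. This attaches $V$ to $X$ along some or all of its side triangles. To each passive member, glue a copy of $U$ along the corresponding triangles $t_i$.
\item \emph{Adding a 1-handle.} Let $T$ be the ball with facets $\{i,i+1,i+2,i+3\}$, for $1\leq i\leq9$. Its triangles $\{1,2,3\}$ and $\{10,11,12\}$ are remote. Glue them to two disjoint boundary triangles of $X$, and do likewise at the corresponding triangles of each passive member.
\end{itemize}
For a passive member, we place $U$ or $T$ in a small ball of its complement and take the gluing supplied by Lemma \ref{tubes}. By Lemmas \ref{glue}, \ref{cap} and \ref{cone}, all complexes remain admissible with identified posets. Each passive embedding is extended and keeps a connected complement.

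The only edges of $X$ that become interior in a filling are edges $ya$ with $a\in\Delta$. Their degrees are at most 8 or greater than $6q$. Passive members gain only interior edges of $U$, and a 1-handle creates none. So both moves satisfy the degree condition for $b$-cleanness once $6q\geq b$.

If $X$ is a manifold, a filling does not change its topology, by (PL2). We use this to identify the boundaries before and after a filling.

\begin{lemma}\label{two-handle}
Suppose the active member $X$ is a manifold, and let $\gamma\subset\partial X$ be a two-sided simple closed curve. We can extend $X$ to the manifold obtained by attaching a 2-handle along $\gamma$, while extending the passive members, their embeddings, and the identifications of posets. For any given $b$, every edge that becomes interior can be made to have degree at most 8 or greater than $b$.
\end{lemma}

\begin{proof}
All fillings below use $6q\geq b$.

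\emph{Step 1: we make $\gamma$ a cycle of edges.} Isotope $\gamma$ into a thin neighborhood of the graph of $\partial X$, so that it follows a closed walk. Let $y$ be a vertex of this walk, visited $\ell$ times. The passages through $y$ form $\ell$ non-crossing chords in the star of $y$ in $\partial X$, with ends at neighbors of $y$. Fill $y$ along its whole boundary circle, taking $q,h\geq2\ell$. This replaces the star by $\Delta$.

Assign distinct spokes to the ends of the chords, respecting their cyclic order. Cut the grid between two radial lines, so that any two chords span nested or disjoint intervals. Route each chord inward along its two radial lines and join them along a ring of the grid, using deeper rings for chords that enclose others. The resulting paths are disjoint away from $\partial\Delta$. So the new walk is again followed by a simple curve isotopic to $\gamma$, and it visits each new vertex at most once. After we treat every vertex of the original walk, $\gamma$ is a cycle $z_1,\ldots,z_n$.

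\emph{Step 2: we build an annulus that is remote in every passive member.} Call one side of $\gamma$ the left. Fill $z_1$ along the path from $z_n$ to $z_2$ on the left in its boundary circle. The three unglued side triangles of $V$ form a new fan of boundary triangles at $z_1$, on the left of $\gamma$.

For $i=2,\ldots,n-1$ in turn, let $z_{i-1}z_ir$ be the boundary triangle on the left of $z_{i-1}z_i$. It belongs to the preceding fan. Fill $z_i$ along the left path from $r$ to $z_{i+1}$, creating another fan. Finally, fill $z_n$ along the left path from $r$ to $r'$, where $z_{n-1}z_nr$ and $z_nz_1r'$ are the current left triangles.

None of these fillings covers a triangle of an earlier fan. The $n$ fans form an annulus $A\subset\partial X$, bounded by $\gamma$ and by a cycle of new vertices. In each passive member, the triangles corresponding to $A$ are unglued triangles $t_j$ from the copies of $U$. By Lemma \ref{glue}(c), they are remote. They are also disjoint from that member as it stood before this step.

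\emph{Step 3: we attach the handle.} Attach a cone $w*A$ to $X$ along $A$, where $w$ is new. The result is admissible: the link of $w$ is $A$, and each vertex of $A$ gains a disc along a boundary arc of its link.

To each passive member, glue a copy of $w*A$ along the corresponding triangles. This time we apply Lemmas \ref{glue} and \ref{tubes} with $Z=w*A$ and with the passive member as $Z'$. The cone embeds in a small ball without separating it, and it has no interior edges. The gluing alters the passive member and its embedding only near the remote triangles, so the part present before Step 2 is untouched.

Now fill both holes in the link of $w$ in the active member. The star of $w$ becomes a ball, attached to the manifold of Step 2 exactly along $A$. This is the required 2-handle.

The edges made interior by attaching $w*A$ are the edges of $A$ not on $\partial A$. Each has the form $yc_j$ in one of the fillings of Step 2, so its degree exceeds $6q$.
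\end{proof}

\begin{lemma}\label{engulf}
Let $X$ be a member of a family whose host $N$ has connected boundary. Let $K$ be a compact subset of the interior of $N$. For every $b$, there is a $b$-clean enlargement in which $X$ becomes a manifold containing $K$ in its interior, with complement a collar of $\partial N$.
\end{lemma}

\begin{proof}
Make $X$ active, and use $6q\geq b$ throughout. Fill all holes in the links of the vertices of $X$. By Lemma \ref{cap}, we obtain a manifold $X^+\subset N$ with connected complement and with $X$ in its interior. Remove a thin collar from $N$ to get a manifold $N^-$ whose interior contains $X^+\cup K$. By (PL3), $N^-$ arises from $X^+$ by attaching a collar, 1-handles and 2-handles.

We attach the same handles to the active complex, one at a time. For a 1-handle, we use two disjoint triangles in the appropriate boundary components, after a filling if more triangles are needed. We choose the vertex bijections to give the correct orientation behavior. For a 2-handle, we use Lemma \ref{two-handle}.

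At each step, the active complex is homeomorphic to the corresponding stage of the handle decomposition. The homeomorphism needs adjusting only in a collar of the boundary, so it always agrees with the given embedding on $X$. The final homeomorphism onto $N^-$ is the new embedding. Its complement is connected because $\partial N$ is.
\end{proof}

\section{The facet-ridge graph is not enough}\label{s:main}
We can now solve Problem \ref{manifold-problem}.

\begin{theorem}\label{main}
There is a 4-regular graph $G$ such that every connected, open 3-manifold with one end has $2^{\aleph_0}$ pairwise non-isomorphic triangulations with facet-ridge graph $G$.
\end{theorem}

\begin{proof}
A \emph{block} is a compact, connected 3-manifold with nonempty, connected boundary. Given a block $N$, consider the blocks containing $N$ in their interiors. Each is determined by a compact 3-manifold and an isotopy class of gluing maps. So there are only countably many, up to homeomorphisms fixing $N$ pointwise. Choose \emph{two} copies of each and call them the children of $N$.

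Starting from a ball, we obtain a countable rooted tree of blocks. List its nodes as $N^1,N^2,\ldots$, with each parent before its children. A \emph{branch} is an infinite path starting at the root.

Every connected, open 3-manifold $M$ with one end is an increasing union of blocks, each in the interior of the next, beginning with a ball. To see this, enclose any compact set in a compact, connected submanifold and add the bounded components of its complement. The remaining complement is connected, so we can join the boundary components by 1-handles. Matching these blocks successively with nodes of the tree, with two choices at each step, we find $2^{\aleph_0}$ branches whose union is homeomorphic to $M$.

We build a family in stages, along with numbers $8=\mu_1<\mu_2<\cdots$. After stage $n$, the family has $n$ members, with hosts $N^1,\ldots,N^n$. At stage 1, it consists of one tetrahedron in the interior of $N^1$. At stage $n\geq2$, let $N$ be the parent of $N^n$, and proceed as follows.
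\begin{enumerate}
\item Copy the current member with host $N$. Give the copy the larger host $N^n$, in which its complement is still connected, and make it active.
\item Perform a filling along a path with one edge. Here $m=4$, so the new interior edge $yo$ has degree $\mu_n:=24q$. Take $q$ so large that $\mu_n$ exceeds $\mu_{n-1}$ and all degrees previously present. Every other edge that becomes interior, in any member, has degree at most 8.
\item Apply Lemma \ref{engulf} with $K=N$ and $b=\mu_n$.
\end{enumerate}
Let $X^n$ be the active member at the end of stage $n$. Let $G_n$ be the common facet-ridge graph at that time, and put $G:=\bigcup_nG_n$.

Consider a branch $N^{n_1}\subset N^{n_2}\subset\cdots$. The complexes $X^{n_1}\subset X^{n_2}\subset\cdots$ are compatibly embedded, and the interior of $X^{n_{j+1}}$ contains $N^{n_j}$. Their union is therefore a locally finite triangulation of $\bigcup_jN^{n_j}$. Its facet-ridge graph is $\bigcup_jG_{n_j}=G$. In particular, $G$ is 4-regular.

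It remains to tell these triangulations apart. The degree of an interior edge never changes. Step 2 of stage $n$ creates an interior edge of degree $\mu_n$ in the active member only. No such edge existed earlier, and all later enlargements are $\mu_n$-clean. So, for $n\geq2$, the triangulation of a branch has an edge of degree $\mu_n$ if and only if the branch contains $N^n$. Distinct branches thus give non-isomorphic triangulations.
\end{proof}

For finite spheres, the theorem rules out local recognition of edges.

\begin{corollary}\label{local}
There is a number $\mu$ with the following property. For every $r\geq1$, there are simplicial 3-spheres $S,S'$, facets $F,F'$, and pure 3-dimensional subcomplexes $B\subset S$, $B'\subset S'$ such that:
\begin{enumerate}[label=(\roman*)]
\item $B$ contains every facet within distance $r$ of $F$, and $B'$ contains every facet within distance $r$ of $F'$;
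\item there is an isomorphism between the facet-ridge graphs of $B$ and $B'$ taking $F$ to $F'$;
\item some edge of $F$ has degree $\mu$, and the images of the facets around it are not the facets around an edge of $S'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take two distinct branches consisting of balls, each with union $\R^3$. One of the resulting triangulations has an edge of some degree $\mu=\mu_n$ that does not occur in the other. Let $F$ be a facet containing this edge, and let $F'$ correspond to $F$. Choose a finite set of nodes of $G$ that includes the facets within distance $r$ of $F$ and of $F'$, and let $B,B'$ be the complexes it generates. On each branch, take a ball $X^{n_j}$ containing $B$ or $B'$ in its interior, and cone off its boundary.
\end{proof}

Each filling creates more boundary vertices than it removes, so our process never produces a closed manifold. We leave two questions.

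\begin{problem}
Are there non-isomorphic triangulations of closed 3-manifolds with the same facet-ridge graph? Are there such triangulations of $\R^n$ for $n\geq4$?
\end{problem}

\section{When the facet-ridge graph is enough}\label{s:positive}
In this section, $d\geq4$, and $X,Y$ are connected, locally finite homology $(d-1)$-manifolds. That is, the link of each nonempty face has the $\mathbb Z_2$-homology of a sphere of the appropriate dimension. In particular, links of $(d-3)$-faces are cycles and links of $(d-4)$-faces are 2-spheres. We call a $(d-3)$-face a \emph{hinge}.

Let $\varphi$ be an isomorphism between the facet-ridge graphs of $X$ and $Y$. For each facet $F$, it matches the ridges of $F$ with those of $\varphi(F)$. Passing to opposite vertices gives a bijection $\varphi_F:F\to\varphi(F)$. For a ridge $R=F\cap F'$, both $\varphi_F$ and $\varphi_{F'}$ map $R$ onto the same ridge of $Y$. We say that $R$ \emph{moves} a vertex $a\in R$ if $\varphi_F(a)\neq\varphi_{F'}(a)$.

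A ridge that moves one vertex moves at least two. The facets containing a given vertex form a connected subgraph. So if no ridge moves a vertex, the maps $\varphi_F$ combine into a simplicial isomorphism $X\to Y$.

A hinge $\sigma$ is \emph{preserved} if $\varphi$ takes the facets around it to the facets around a hinge $\sigma'$ of $Y$. Then $\varphi_F(\sigma)=\sigma'$ for all $F\supset\sigma$. Consequently,
\begin{equation}\label{moved}
\text{if $R$ moves $a$, then the hinge $R\setminus a$ is not preserved.}
\end{equation}
The next lemma is known for polytopes; see \cite{pfeifle}.

\begin{lemma}\label{five}
Every hinge of degree at most five is preserved.
\end{lemma}

\begin{proof}
The images $F_1,\ldots,F_m$ of the facets around the hinge form an induced cycle, with $m\leq5$. Consider a vertex lying in some but not all of the $F_i$. Its indices form cyclic intervals. Each interval has length at least two, since the two ridges of $F_i$ on the cycle are different. If $m\geq4$, each gap also has length at least two, since otherwise $F_{i-1}$ and $F_{i+1}$ would be adjacent. So there is just one interval, and it has length two, or else length three with $m=5$.

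Exactly one interval begins at each index, and exactly one ends there. Hence all the intervals have the same length. If that length is two, the $F_i$ surround a hinge. If it is three, they give a five-vertex M\"obius band in the link of a $(d-4)$-face. That is impossible in a 2-sphere.
\end{proof}

The crossing argument in our next proof is modeled on the planar case; compare \cite{brinkmann}.

\begin{theorem}\label{short-edges}
Let $d=4$, and suppose each triangle of $X$ has an edge of degree at most five. Then $\varphi$ is induced by a simplicial isomorphism $X\to Y$.
\end{theorem}

\begin{proof}
By \eqref{moved} and Lemma \ref{five}, every triangle has a vertex that it does not move. A triangle that moves any vertex therefore exchanges the two ends of a preserved edge, and its other two edges are not preserved. Suppose a triangle $xab$ exchanges $a$ and $b$.

We draw curves on the sphere $\Lk(x,X)$. For each facet $F\ni x$ and each $c\in F\setminus x$ such that $xc$ is not preserved, draw an arc in $F\setminus x$ cutting off the corner $c$. Label it $\varphi_F(c)$.

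Now join the arcs across each edge $ce$ of the link. If $xce$ moves nothing, each arc continues at the same corner. If $xce$ exchanges $x$ with $e$, there is no arc at $e$, and the arc at $c$ continues at $c$. If $xce$ exchanges $c$ with $e$, there are arcs at both corners, and we let them cross. In every case, labels agree. We obtain closed curves of constant label, which cross only at edges of the last kind.

Two curves with different labels $z,z'$ cross at $ab$. By the Jordan curve theorem, they cross again at an edge $a'b'\neq ab$. Both $ab$ and $a'b'$ are preserved, and both correspond to the edge $zz'$ of $Y$. They are then surrounded by the same facets, which is a contradiction.
\end{proof}

\begin{theorem}\label{few-vertices}
Suppose $X$ has at most $d+4$ vertices. Then $\varphi$ is induced by a simplicial isomorphism $X\to Y$.
\end{theorem}

\begin{proof}
Suppose a ridge $R$ moves two vertices $a$ and $b$, and put $\tau=R\setminus\{a,b\}$. The 2-sphere $\Lk(\tau,X)$ has at most seven vertices. By \eqref{moved} and Lemma \ref{five}, both $a$ and $b$ have degree at least six in this sphere, so each is adjacent to all the other vertices. A third such vertex would give a copy of $K_{3,3}$. Hence $\tau\cup c$ is preserved for every other vertex $c$ of the link.

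Walk once around the hinge $\tau\cup b$, following $\varphi_F(b)$. By \eqref{moved}, this value does not change across any ridge $\tau\cup\{b,c\}$ with $c\neq a$. It therefore cannot change across the one remaining ridge, $R$. This contradicts the choice of $b$.
\end{proof}

\end{document}
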